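# A Simple Algorithm for Frequency Moments in Random Order Streams

Claude

*Autonomous unpublished manuscript*

## Abstract

Braverman, Viola, Woodruff and Yang showed that, for $p<2$, the frequency moment $F_p$ of a random order stream can be approximated to a factor $1\pm\epsilon$ in $\widetilde O(\epsilon^{-2}+\log n)$ bits. We give a short proof of their main theorem. The algorithm keeps a $p$-stable sketch in low-precision counters, which take turns using a single full-precision register. It finds no heavy hitters and needs no advance estimate of $F_p$ or of the stream length. For failure probability $\delta$ it uses $O((\epsilon^{-2}\log\frac1\epsilon+\log n)\log\frac1\delta)$ bits, including its random seed, which slightly improves the original bound.

## 1 Introduction

A streaming algorithm reads a long sequence of items from $[n]$ once and keeps only a small summary. Among the most studied statistics of such a sequence are the frequency moments $F_p=\sum_i f_i^p$, where $f_i$ counts the occurrences of item $i$ [AMS96]. For $0<p\le2$, Indyk's $p$-stable sketch [Ind06] gives a $(1\pm\epsilon)$-approximation from $O(\epsilon^{-2})$ counters. Kane, Nelson and Woodruff [KNW10a] implemented it in $O(\epsilon^{-2}\log n)$ bits, which is optimal when deletions are allowed. For $p=2$, a logarithmic factor is needed even without deletions [BZ25].

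Braverman, Viola, Woodruff and Yang [BVWY18] showed that random order helps. Their main theorem (Theorem 6 there) states that for fixed $p\in[0,2)$ and $\delta\ge1/\mathrm{poly}(n)$,
$$O\Big[\Big(\epsilon^{-2}\big(\log\log n+\log\tfrac1\epsilon\big)^4+\log n\Big)\log\tfrac1\delta\Big]\tag{1}$$
bits suffice. Their proof rescales the frequencies at random, splits the items into levels, and recovers heavy hitters by separate procedures for the high and low levels. It calls BPTree, CountSketch, the Misra–Gries algorithm and the algorithm of [KNW10a], and it restarts as its guesses for $F_p$ and the stream length change.

The closest later work is that of Jayaram and Woodruff [JW19]. For $0<p<1$ they store a $p$-stable sketch in approximate counters. This works in any order and takes $O(\epsilon^{-2}(\log\log n+\log\frac1\epsilon)+\frac{\log(1/\epsilon)}{\log\log(1/\epsilon)}\log n)$ bits. The last term pays for the random seed, and it exceeds (1) when, for example, $\epsilon=(\log n)^{-1/4}$. For $p>1$ they round the sketch in communication networks of small diameter, but this gives no saving in a stream. A proof of (1) by stable sketches therefore needs both short counters for $p>1$ and a shorter seed.

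### 1.1 Our Contribution

We prove (1) for the full range of parameters, with $\log\frac1\epsilon$ in place of $(\log\log n+\log\frac1\epsilon)^4$. The proof has two independent parts:

- a deterministic algorithm that approximately adds up a random order stream of vectors, using few bits per coordinate;
- a $p$-stable sketch whose seed has $O(\epsilon^{-2}\log\frac1\epsilon+\log n)$ bits.

One argument covers all $0<p<2$, and it calls no other streaming algorithm. Beyond elementary probability, it uses Hoeffding's inequality and two standard facts about stable distributions. The endpoint $p=0$ is the classical distinct elements problem, where the order plays no role, and for it we quote [KNW10b]. The separate results of [BVWY18] on $F_2$ and on deterministic algorithms are not treated here.

### 1.2 Our Techniques

A linear sketch with $k$ rows turns each update into a vector with $k$ coordinates, and the task is to add these vectors. We split them by a size threshold. There are few large vectors, so they can be added in low precision. For the small vectors, we measure the average of one coordinate at a time on a window of the stream, and extrapolate. In random order, the extrapolation error is governed by the $\ell_2$ norm of the small vectors. For any $q<2$, this is a tiny fraction of the $\ell_q$ norm of all the vectors. For $q>\max(p,1)$, that $\ell_q$ norm is at most $\mathrm{poly}(k)F_p^{1/p}$. The hypothesis $p<2$ leaves room for such a $q$.

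To shorten the seed, we observe that 4-wise independence already determines the characteristic function of a sketch coordinate very accurately near zero. Adding $k$ independent coordinates raises this function to the $k$-th power, which brings it to a measurable scale. We draw the $k$ summands from a pool of size $k^3$, so each costs $O(\log k)$ random bits.

Several ideas are borrowed. Devoting successive pieces of a random order stream to different tasks comes from [BVWY18], and storing a stable sketch in low precision comes from [JW19]. The decoder is the log-cosine estimator of [KNW10a] (see also arXiv:1005.1122), whose analysis there also rests on Taylor expansion. The pool combines Newman's method of saving random bits [New91] with pairwise independent sampling [CG89].

### 1.3 Roadmap

Section 2 contains definitions and two elementary lemmas. Section 3 states the guarantees of the two components and derives the main theorem. Sections 4 and 5 construct the components.

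## 2 Preliminaries

**Definition 1 (Random Order Stream)** *A random order stream $\langle a_1,\dots,a_m\rangle$ lists a fixed multiset in uniformly random order. If the elements lie in $[n]$, we write $f$ for the frequency vector and $\|f\|_p=F_p^{1/p}$.*

We use the usual convention $m\le\mathrm{poly}(n)$, which is implicit in [BVWY18]. The algorithm knows this polynomial bound but not $m$. We take $n\ge2$, logarithms are to base 2, and constants may depend on $p$ and $q$. We write $\chi(x)=\exp(\sqrt{-1}\,x)$.

**Definition 2 ($p$-Stable Distribution)** *For $0<p<2$, a real random variable $Z$ is $p$-stable if $\mathbb E\chi(tZ)=e^{-|t|^p}$ for all real $t$.*

Such a variable is symmetric and has a density. We need two standard facts. First, $\mathbb P[|Z|>z]=O(z^{-p})$ [Zol86]. Integrating this bound gives
$$\mathbb E\min(1,|tZ|^q)=O(|t|^p)\qquad\text{for fixed }q>p.\tag{2}$$
Second, if $(\xi,\zeta)$ is uniform in the unit square and $\varphi=\pi(\xi-\frac12)$, then
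$$g(\xi,\zeta)=\frac{\sin p\varphi}{(\cos\varphi)^{1/p}}\left(\frac{\cos((1-p)\varphi)}{\ln(1/\zeta)}\right)^{(1-p)/p}$$
is $p$-stable [CMS76]. At distance at least $\rho$ from the boundary of the square, both cosines and the logarithm lie in $[\rho,1/\rho]$. Hence $g$ and its gradient are bounded there by $\rho^{-O(1)}$.

The next lemma is the only property of random order that we use.

**Lemma 3** *Let $y_1,\dots,y_m$ be a random order stream of reals. For every fixed $I\subseteq[m]$ and $\lambda>0$,*
$$\mathbb P\Big[\Big|\sum_{t\in I}y_t-\frac{|I|}{m}\sum_{t=1}^m y_t\Big|>\lambda\|y\|_2\Big]\le2(m+1)e^{-2\lambda^2}.$$

The following lemma takes the place of full independence.

**Lemma 4** *Let $u_1,\dots,u_n$ be bounded, 4-wise independent real random variables of mean zero, and let $\sigma^2=\sum_i\mathbb Eu_i^2$. Then*
$$\Big|\mathbb E\chi\Big(\sum_iu_i\Big)-1-\sum_i\big(\mathbb E\chi(u_i)-1\big)\Big|\le3\sigma^3.$$

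Both lemmas are proved in Section A.

## 3 A Framework for $F_p$ Estimation

The first component, `Sum`, adds up vectors. It may read coordinates of the current vector repeatedly, and it does not store that vector.

**Theorem 5 (Summation)** *Fix $q\in[1,2)$. Let $\eta\in(0,1)$, let $L\ge3$ be an integer, and let $x_1,\dots,x_m\in\mathbb Z^k$ be a random order stream with $m,k\le2^L$ and all $\|x_t\|_\infty<2^L$. Put*
$$S=\sum_tx_t,\qquad T=\max\Big\{\|S\|_\infty,\ \Big(\sum_t\|x_t\|_\infty^q\Big)^{1/q}\Big\}.$$
*The deterministic one-pass algorithm `Sum`$(k,L,\eta)$ returns $R$ with $\|R-S\|_\infty\le\eta T$, with probability at least $1-2^{-L}$. It uses $O(k\log(kL/\eta)+L)$ bits in the worst case.*

The second component is a sketch that tolerates this error. We write $A_i$ for the $i$-th column of a matrix $A$.

**Theorem 6 (Sketch)** *Fix $p\in(0,2)$, let $q=1+p/2$, and suppose $1<\epsilon^{-2}\le n$. There are $k=O(\epsilon^{-2})$, $d=O(\log n)$ and a random $k\times n$ matrix $A$ with a seed of $O(k\log k+\log n)$ bits. The entries of $2^dA$ are $O(\log n)$-bit integers, computable from the seed in $O(\log n)$ space. For each nonzero frequency vector $f$, with probability at least $0.9$ both of the following hold:*

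*(a) $\|Af\|_\infty$ and $(\sum_if_i\|A_i\|_\infty^q)^{1/q}$ are at most $k^{2+4/p}\|f\|_p$.*

*(b) Every $R$ with $\|R-Af\|_\infty\le\frac12\|f\|_p$ satisfies `Decode`$(R)\in(1\pm\epsilon)F_p$.*

*Here `Decode` is a deterministic procedure that is given $m$ and uses $O(\log n)$ bits of work space.*

---
**Algorithm 1:** One estimate of $F_p$

1. **Initialize:** Draw the seed of $A$. Start `Sum`$(k,L,\eta)$ with $q=1+p/2$, $\eta=\frac12k^{-2-4/p}$ and $L=\Theta(\log n)$.
2. **Update $a$:** Pass $2^dA_a$ to `Sum`, computing its coordinates on demand. Increment the length counter.
3. **Query:** Let $R$ be the output of `Sum`. Return `Decode`$(2^{-d}R)$.
---

**Theorem 7 (Main Theorem)** *Fix $p\in[0,2)$, and let $\epsilon\in(0,1)$ and $\delta\in(1/\mathrm{poly}(n),1/2)$. There is a one-pass algorithm that, on a random order stream over $[n]$, returns $\widehat F\in(1\pm\epsilon)F_p$ with probability at least $1-\delta$ over the order and its own coins. In the worst case it uses*
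$$O\Big[\Big(\frac1{\epsilon^2}\log\frac1\epsilon+\log n\Big)\log\frac1\delta\Big]$$
*bits of memory.*

**Proof** For $p=0$, the algorithm of [KNW10b] gives a $(1\pm\epsilon)$-approximation with probability $2/3$ in $O(\epsilon^{-2}+\log n)$ bits, in any order. The median of $O(\log\frac1\delta)$ copies suffices. If $\epsilon^{-2}>n$, store $f$ exactly in $O(n\log n)=O(\epsilon^{-2}\log\frac1\epsilon)$ bits. On an empty stream, return 0.

Otherwise, return the median of $\nu=\Theta(\log\frac1\delta)$ copies of Algorithm 1 with independent seeds. Choose $L=O(\log n)$ so that Theorem 5 applies and $\nu2^{-L}\le\delta/2$.

Call a seed good if (a) and (b) hold. This does not depend on the order. By Hoeffding's inequality, more than half of the seeds are good except with probability $\delta/2$. For any fixed seeds, each copy of `Sum` receives a random order stream. By a union bound, all copies meet the guarantee of Theorem 5 except with probability $\delta/2$.

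In a copy with a good seed, $S=2^dAf$, and (a) gives $\eta T\le2^d\cdot\frac12\|f\|_p$. By (b), that copy returns a value in $(1\pm\epsilon)F_p$. Hence so does the median.

Each copy uses $O(k\log k+k\log\log n+\log n)$ bits. The middle term is $O(\log n)$ if $k\le\sqrt{\log n}$, and $O(k\log k)$ otherwise. ∎

## 4 Summing Vectors in Random Order Streams

Set
$$K=\Big\lceil\big(20kL(L+1)/\eta\big)^{2q/(2-q)}\Big\rceil,\qquad J=(K+1)(L+1),\qquad b=\lceil\log(8J^3/\eta)\rceil.$$
Let $\mathrm{fl}(z)$ be $z$ truncated toward zero to its $b$ leading binary digits. Thus $\mathrm{fl}$ multiplies its argument by a factor in $[1-2^{1-b},1]$. We apply it to vectors coordinatewise.

The stream is read in *phases* $s=0,1,2,\dots$. In phase $s$, a vector $x$ is *large* if $\|x\|_\infty\ge2^s$, and *small* otherwise. A phase ends with its $K$-th large vector, or when the stream ends.

Each phase is cut into consecutive *windows*: first $k$ windows of length 1, then $k$ of length 2, then $k$ of length 4, and so on. The $j$-th window of each length belongs to coordinate $j$.

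---
**Algorithm 2:** `Sum`$(k,L,\eta)$

1. Keep two vectors $R,M$ of dimension $k$, initially zero.
2. When a large vector $x$ arrives, set $R\leftarrow\mathrm{fl}(R+x)$.
3. During a window of coordinate $j$, add up the $j$-th coordinates of its small vectors exactly. If the window is completed, set $M_j\leftarrow\mathrm{fl}(\text{this sum}/\text{window length})$.
4. At the end of a phase of length $\ell$, set $R\leftarrow\mathrm{fl}(R+\ell M)$ and then $M\leftarrow0$.
5. After the last phase, return $R$.
---

**Proof of Theorem 5** No vector is large in phase $L$, so there are at most $L+1$ phases. For $0\le s\le L$, let $y^s_t=x_t$ if $\|x_t\|_\infty<2^s$, and $y^s_t=0$ otherwise. The quantities
$$\mu^s=\frac1m\sum_{t=1}^m y_t^s,\qquad\sigma_s^2=\sum_{t=1}^m\|y_t^s\|_\infty^2$$
do not depend on the order. Apply Lemma 3 with $\lambda=L$ to each of the at most $2^{4L}$ choices of an interval, a coordinate and a value of $s$. Except with probability $2^{5L+2}e^{-2L^2}\le2^{-L}$,
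$$\Big\|\sum_{t\in I}y_t^s-|I|\mu^s\Big\|_\infty\le L\sigma_s\qquad\text{for all intervals }I\subseteq[m]\text{ and all }s\le L.\tag{3}$$
Assume (3). It covers all phases and windows, even though their endpoints depend on the order. The rest of the argument is deterministic.

*The small vectors.* We claim that every phase $s$ that is reached has
$$\sigma_s\le\sigma:=2TK^{1/2-1/q}.$$
The vectors are integral, so $\sigma_0=0$. If phase $s\ge1$ is reached, then $K$ vectors have norm at least $2^{s-1}$, so $2^s\le2TK^{-1/q}$. Hence $\sigma_s^2\le2^{s(2-q)}T^q\le\sigma^2$.

*Extrapolation error.* First run the algorithm without truncation, which does not change the phases or windows. Large vectors are then added exactly. Let phase $s$ occupy an interval $I$ of length $\ell$. We claim that at its end,
$$\Big\|\ell M-\sum_{t\in I}y^s_t\Big\|_\infty\le5kL\sigma.\tag{4}$$
If $\ell<k$, both terms have norm at most $k\sigma$. Otherwise each coordinate $j$ has a last completed window, say of length $w$. Its next window was not completed, so $\ell<k(1+2+4+\dots+2w)<4kw$. Applying (3) to the completed window gives $|\ell M_j-\ell\mu^s_j|\le\ell L\sigma/w\le4kL\sigma$. Applying (3) to $I$ now gives (4).

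The total error over all phases is at most $5kL(L+1)\sigma\le\eta T/2$, by the choice of $K$.

*Truncation error.* Without truncation, $R_j$ is a sum of at most $J$ terms. A term from a large vector has absolute value at most $T$. For the other terms, note that $y^L_t=x_t$ and $\sigma_L\le T$. By (3), the sum of all vectors in a phase therefore has norm at most $(L+1)T$. Removing its large vectors and using (4) gives
$$|\ell M_j|\le(L+1)T+KT+T\le JT.$$
Truncation multiplies each term by at most $J+1$ factors from $[1-2^{1-b},1]$. It thus changes $R_j$ by at most $J\cdot JT\cdot(J+1)2^{1-b}\le\eta T/2$. Altogether $\|R-S\|_\infty\le\eta T$.

*Space.* In every order, the entries of $R$ and $M$ are multiples of $2^{-L}$ of absolute value at most $2^{2L+1}$. In floating point, each takes $b+O(\log L)=O(\log(kL/\eta))$ bits. The single exact window sum, the phase and window counters, and the scratch space take $O(L)$ bits. ∎

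## 5 A $p$-Stable Sketch With a Short Seed

### 5.1 The Algorithm

Let $k$ be the least power of two above $c\epsilon^{-2}$, for a large constant $c$. Let $N=k^3$, and let $d=O(\log n)$ be sufficiently large. We use the finite fields $\mathbb F_N$ and $\mathbb F_{4^d}$. By fixed injections of sets, regard $[k]$ as a subset of $\mathbb F_N$, and both $[n]$ and $\mathbb F_N$ as subsets of $\mathbb F_{4^d}$.

The seed consists of two polynomials $P,Q$ of degree at most 3 over $\mathbb F_{4^d}$ and two vectors $\alpha,\beta\in\mathbb F_N^k$, all uniform and independent. It has $O(k\log k+\log n)$ bits.

We first define an ideal real matrix $B$. Identify $\mathbb F_{4^d}$ with the cells of a $2^d\times2^d$ grid on the unit square. For $r\in\mathbb F_N$ and $i\in[n]$, let $Z_{r,i}$ be the value of $g$ at a uniform point of the cell $P(i)+rQ(i)$. The positions within the cells use fresh independent randomness, which appears only in the analysis.

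Each $Z_{r,i}$ is $p$-stable. The polynomials $P+rQ$ are uniform and pairwise independent. So the rows $(Z_{r,i})_{i\in[n]}$ are pairwise independent, and the entries within a row are 4-wise independent. Put
$$W_r=\sum_if_iZ_{r,i},\qquad B_{j,i}=\sum_{l=1}^kZ_{\alpha_l+j\beta_l,\,i},\qquad Y_j=(Bf)_j=\sum_{l=1}^kW_{\alpha_l+j\beta_l}.$$

The actual matrix $A$ is defined like $B$, with each $Z_{r,i}$ replaced by a multiple of $2^{-d}$ within $2^{-d}$ of the value of $g$ at the centre of its cell. Centres are at distance at least $2^{-d-1}$ from the boundary, so the entries of $2^dA$ have $O(d)$ bits. They can be computed in $O(d)$ space using the power series of the elementary functions.

For $G>0$ and $R\in\mathbb R^k$, define
$$C_G(R)=\frac1k\sum_{j=1}^k\cos\frac{R_j}{(kG)^{1/p}}.$$

---
**Algorithm 3:** `Decode`$(R)$

1. For each power of two $G\in[1,m^2]$ in turn, compute a value $\widehat C_G$ within $1/k$ of $C_G(R)$.
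2. For the largest $G$ with $\widehat C_G\le1/2$, return $G\ln(1/\widehat C_G)$. Return 0 if this is undefined.
---

### 5.2 Analysis

**Lemma 8** *Let $H=k^{4/p}\|f\|_p$. With probability $1-O(1/k)$, both $\|Y\|_\infty$ and $(\sum_if_i\|B_i\|_\infty^q)^{1/q}$ are at most $kH$.*

**Proof** Let $v_{r,i}$ be $f_iZ_{r,i}/H$ clipped to $[-1,1]$. Within a row, these variables are symmetric and pairwise independent. Since $p<q<2$, (2) gives
$$\mathbb E\sum_r\Big(\sum_iv_{r,i}\Big)^2=\mathbb E\sum_{r,i}v_{r,i}^2\le\mathbb E\sum_{r,i}|v_{r,i}|^q=O(NF_p/H^p)=O(1/k).$$
By Markov's inequality, with probability $1-O(1/k)$ both $\sum_r(\sum_iv_{r,i})^2$ and $\sum_{r,i}|v_{r,i}|^q$ are less than 1. Then nothing was clipped, so every $|W_r|\le H$ and $\|Y\|_\infty\le kH$. The frequencies are nonnegative integers, so $f_i\le f_i^q$, and
$$\sum_if_i\|B_i\|_\infty^q\le k^q\sum_{r,i}|f_iZ_{r,i}|^q\le(kH)^q.\qquad∎$$

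**Lemma 9** *For every fixed $G\ge F_p/2$, we have $\mathbb E\,|C_G(Y)-e^{-F_p/G}|=O(k^{-1/2})$.*

**Proof** Put $\theta=(kG)^{-1/p}$, $\lambda_i=(\theta f_i)^p$ and $\lambda=\sum_i\lambda_i=F_p/(kG)\le2/k$.

Fix $r$, and let $u_i$ be $\theta f_iZ_{r,i}$ reduced modulo $2\pi$ to $[-\pi,\pi)$. The $u_i$ are symmetric and 4-wise independent, and $\mathbb E\chi(u_i)=e^{-\lambda_i}$. Since $u^2\le5(1-\cos u)$ on $[-\pi,\pi]$, we have $\sum_i\mathbb Eu_i^2\le5\lambda$. Lemma 4 gives
$$\mathbb E\chi(\theta W_r)=1+\sum_i(e^{-\lambda_i}-1)+O(\lambda^{3/2})=e^{-\lambda}+O(k^{-3/2}).$$

The average $\Phi=\frac1N\sum_r\chi(\theta W_r)$ has variance at most $1/N=k^{-3}$, by pairwise independence of the rows. Both $\Phi$ and $e^{-\lambda}$ lie in the unit disc, so
$$\mathbb E|\Phi^k-e^{-F_p/G}|\le k\,\mathbb E|\Phi-e^{-\lambda}|=O(k^{-1/2}).$$

Now condition on all the $Z_{r,i}$. The vectors $\alpha+j\beta$, for $j\in[k]$, are uniform in $\mathbb F_N^k$ and pairwise independent. Hence the $\chi(\theta Y_j)$ are pairwise independent with mean $\Phi^k$. Their average is at expected distance at most $k^{-1/2}$ from $\Phi^k$, and its real part is $C_G(Y)$. ∎

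**Proof of Theorem 6** The seed length and the claims about entries were checked in Section 5.1. It remains to prove (a) and (b).

*Precision and size.* Except with probability $4/k$, all $nN$ points used to define $Z$ are at distance at least $\rho=1/(knN)$ from the boundary. Passing from $B$ to $A$ then changes each $Z_{r,i}$ by at most $2^{-d}\rho^{-O(1)}$. Since $k,m\le\mathrm{poly}(n)$, a suitable $d=O(\log n)$ makes this at most $1/(2km)$.

The entries of $A$ and $B$ then differ by at most $1/(2m)$. Thus $\|Af-Y\|_\infty\le1/2$, and each of the two quantities in Lemma 8 changes by at most $1/2$. As $\|f\|_p\ge1$, the event of Lemma 8 implies (a).

Moreover, every $R$ as in (b) has $\|R-Y\|_\infty\le\|f\|_p$. For all $G\ge F_p/2$, this gives
$$|\widehat C_G-C_G(Y)|\le(2/k)^{1/p}+1/k\le\epsilon/100,\tag{5}$$
where we used $1/p>1/2$ and took $c$ large.

*Choice of $G$.* Let $G_0$ be the power of two in $(F_p/2,F_p]$. It lies in $[1,m^2]$. There are $O(\log k)$ powers of two in $[G_0,(2kH)^p]$. By Lemma 9 and Markov's inequality, $|C_G(Y)-e^{-F_p/G}|$ is at most $0.05$ for all of them, and at most $\epsilon/100$ for $G\in\{G_0,2G_0\}$, except with probability
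$$O\big(k^{-1/2}(\log k+1/\epsilon)\big).$$
For large $c$, this event, the event of Lemma 8 and the boundary event hold together with probability at least $0.9$. Assume they do. Then for every $R$ as in (b):

- If $G>(2kH)^p$, every angle in $C_G(R)$ is at most 1 in absolute value, so $\widehat C_G\ge\cos1-1/k>1/2$.
- If $4G_0\le G\le(2kH)^p$, then (5) gives $\widehat C_G\ge e^{-1/2}-0.06>1/2$.
- If $G=G_0$, then (5) gives $\widehat C_G\le e^{-1}+0.02<1/2$.

So `Decode` selects $G\in\{G_0,2G_0\}$.

*Accuracy.* For this $G$ we have $|\widehat C_G-e^{-F_p/G}|\le\epsilon/50$. Both numbers exceed $0.1$, because $F_p/G<2$. Therefore
$$|G\ln(1/\widehat C_G)-F_p|\le10G\cdot\epsilon/50\le0.4\,\epsilon F_p.$$
Evaluating the logarithm to within $\epsilon/4$ adds at most $0.5\,\epsilon F_p$. This proves (b). ∎

## A Proofs

**Proof of Lemma 3** Select each of the $m$ numbers independently with probability $|I|/m$. By Hoeffding's inequality [Hoe63], the selected sum deviates from its mean by more than $\lambda\|y\|_2$ with probability at most $2e^{-2\lambda^2}$. The number selected is binomial with mode $|I|$, so it equals $|I|$ with probability at least $1/(m+1)$. Conditioned on this event, the selected sum has the distribution of $\sum_{t\in I}y_t$. ∎

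**Proof of Lemma 4** By Taylor's formula, $\chi(x)=1+\sqrt{-1}\,x+x^2\psi(x)$, where $\psi(x)=-\int_0^1(1-s)\chi(sx)\,ds$ is 1-Lipschitz. Put $U=\sum_iu_i$ and $V=\sum_{i\ne j}u_iu_j$. Then
$$\chi(U)-1-\sum_i(\chi(u_i)-1)=\sum_iu_i^2\big(\psi(U)-\psi(u_i)\big)+V\psi(U).$$
Given $u_i$, the variable $U-u_i$ has second moment at most $\sigma^2$. So the sum on the right has expected modulus at most $\sum_i\mathbb E[u_i^2|U-u_i|]\le\sigma^3$. By 4-wise independence, $\mathbb EV=0$ and $\mathbb EV^2\le2\sigma^4$. The Cauchy–Schwarz inequality then gives
$$|\mathbb E[V\psi(U)]|=|\mathbb E[V(\psi(U)-\psi(0))]|\le\mathbb E|VU|\le\sqrt2\,\sigma^3.\qquad∎$$
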